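\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\Om{\Omega}
\def\lam{\lambda}
\def\vp{\varphi}
\def\ep{\epsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\mC{\mathcal C}
\def\mD{\mathcal D}
\def\mE{\mathcal E}
\def\mH{\mathcal H}
\def\bn{\mathbf n}

\title{Sharp trace Hardy inequalities on convex cones and trace Hardy--Sobolev--Maz'ya inequalities on mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a weighted trace Hardy inequality on every convex cone, with a constant which is optimal for circular cones. When the exponent $s$ of the weight is nonpositive, a circular cone has the smallest best constant among the convex cones containing it; for $s$ near $1$ this fails. We show that the constant of the half space, which Nguyen stated for all polyhedral convex cones, is too large for every other convex cone, but is valid on their exteriors. We then prove the trace Hardy--Sobolev--Maz'ya inequality with optimal Hardy constant on every weakly mean convex domain, in the whole range $s\in(-1,1)$, with a Sobolev constant independent of the domain. As an application we obtain the sharp Hardy inequality, with a Sobolev remainder, for the spectral fractional Laplacian of any order in $(0,1)$.
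\end{abstract}

\section{Introduction}
Let $n\geq2$, $s\in(-1,1)$ and $2\leq\be<n_s:=n+1+s$. For an open cone $\mC\subset\R^{n+1}$ with vertex at the origin, put $d_\mC(x)=\mathrm{dist}(x,\pa\mC)$. We denote by $H(\mC)$ the largest constant such that
\begin{equation}\label{eq:cone}
\int_\mC|\na u|^2d_\mC^s\,dx\geq\frac{(\be-2)^2}4\int_\mC\frac{u^2}{|x|^2}d_\mC^s\,dx+H(\mC)\int_{\pa\mC}\frac{u^2}{|x|^{1-s}}\,d\mH^n
\end{equation}
for all $u\in C_0^\infty(\R^{n+1})$. This inequality interpolates between those of Kato and Hardy. Alvino, Ferone and Volpicelli \cite{AFV} for $s=0$, and Tzirakis \cite{T15} in general, proved that for a half space $H(\mC)$ equals
\begin{equation}\label{eq:H}
H(n,s,\be)=2\,\frac{\Gamma(\frac{1+s}2)\Gamma(\frac{n_s+\be-2-2s}4)\Gamma(\frac{n_s-\be+2-2s}4)}{\Gamma(\frac{1-s}2)\Gamma(\frac{n_s+\be-4}4)\Gamma(\frac{n_s-\be}4)}.
\end{equation}
Circular cones were treated, for $s=0$, by Alvino et al. \cite{AFMTV}.

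Nguyen \cite[Theorem 1.1]{N16} stated that $H(\mC)=H(n,s,\be)$ for every polyhedral convex cone. This statement is incorrect. For the quarter space in $\R^3$, with $s=0$ and $\be=2$, radial functions give $H(\mC)\leq1/8$ (take $v=1$ in \eqref{eq:sphere} below), whereas $H(2,0,2)=0.228\ldots$. The proof in \cite{N16} omits the negative measure $\Delta d_\mC$, carried by the points with two nearest faces. Because of this measure, the function used there is only a subsolution.

Our first aim is to find the correct inequality, for all convex cones. We set
\[
a=\frac{n_s-2}2,\qquad b=\frac{\be-2}2,\qquad\lam=a^2-b^2>0,
\]
and, for a fixed unit vector $e$, $\mC_\theta=\{x:\la x,e\ra>|x|\cos\theta\}$. For $0<L<\pi$ let
\begin{equation}\label{eq:K}
K(L)=\inf_{v(L)=1}E_L(v),\qquad E_L(v)=\frac1{\sin^{n+s}L}\int_0^L(v'^2+\lam v^2)\sin^s(L-\vp)\sin^{n-1}\vp\,d\vp,
\end{equation}
where $v$ is absolutely continuous on $[0,L]$. A convex cone will always be open, nonempty and different from $\R^{n+1}$. If it contains $\mC_\theta$, then it is disjoint from $-\overline{\mC_\theta}$, so it lies in $\mC_{\pi-\theta}$.

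\begin{theorem}\label{th1}
Let $n\geq2$, $s\in(-1,1)$ and $2\leq\be<n_s$.
\begin{description}
\item (i) If $\mC$ is a convex cone and $\mC_\theta\subset\mC\subset\mC_\Theta$ with $0<\theta\leq\Theta<\pi$, then
\[
H(\mC)\geq\sin^{1+s}\theta\min_{\theta\leq L\leq\Theta}K(L).
\]
Moreover, $H(\mC_\theta)=K(\theta)\sin^{1+s}\theta$ for $0<\theta\leq\pi/2$.
\item (ii) If $s\leq0$, then every convex cone $\mC\supset\mC_\theta$ satisfies
\begin{equation}\label{eq:sharp}
H(\mC)\geq K(\theta)\sin^{1+s}\theta=H(\mC_\theta).
\end{equation}
This bound is optimal, even among polyhedral cones.
\item (iii) Fix $n$ and $\be\in[2,n+2)$. For every $s$ close enough to $1$, \eqref{eq:sharp} fails for some $\theta$ and some polyhedral convex cone $\mC\supset\mC_\theta$.
\end{description}
\end{theorem}

For $\theta=\pi/2$ we have $K(\pi/2)=H(n,s,\be)$. When $s=0$, the minimizer in \eqref{eq:K} is a multiple of the hypergeometric function $F(a+b,a-b,\frac n2,\sin^2\frac\vp2)$, and \eqref{eq:sharp} reads
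\[
H(\mC)\geq\frac{\lam\sin\theta}n\,\frac{F(a+b+1,a-b+1,\frac n2+1,\sin^2\frac\theta2)}{F(a+b,a-b,\frac n2,\sin^2\frac\theta2)}.
\]
For Kato's inequality in $\R^4$ ($n=3$, $\be=2$) the right hand side is $1/\theta-\cot\theta$. Part (ii) is analogous to the monotonicity results of Giorgi and Smits \cite{GS} for the Robin problem. We do not determine the exact set of $s>0$ for which \eqref{eq:sharp} holds.

The next theorem gives the order of $H(\mC)$ for all $s$. It also shows that the constant \eqref{eq:H} is valid outside a convex cone.

\begin{theorem}\label{th2}
Let $n,s,\be$ be as above, let $\mC$ be a convex cone which is not a half space, and let $r=\max\{d_\mC(x):x\in\mC,\ |x|=1\}$. Then
\[
H(\mC)<H(n,s,\be)\leq H(\R^{n+1}\setminus\overline\mC),\qquad c\,\lam\, r^{1+s}\leq H(\mC)\leq\frac{\lam\, r^{1+s}}{1+s},
\]
where $c=c(n,s)>0$.
\end{theorem}

The upper bounds use parallel coordinates, as in the work of Acampora et al. \cite{ACCNT}, who prove a finer comparison for the unweighted Robin problem on the sphere.

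Our second aim concerns the distance $d(x)=\mathrm{dist}(x,\pa\Om)$ in a nonempty open set $\Om\subsetneq\R^n$ which is weakly mean convex, that is,
\begin{equation}\label{eq:mc}
-\Delta d\geq0\quad\text{in the sense of distributions in }\Om.
\end{equation}
Every convex domain has this property. In this part of the paper $\be\in[0,1]$, as in \cite{N16}, and
\[
k(s,\be)=2\,\frac{\Gamma(\frac{1+s}2)}{\Gamma(\frac{1-s}2)}\,\frac{\Gamma\big(\frac{3-s+\sqrt{1-\be^2}}4\big)^2}{\Gamma\big(\frac{1+s+\sqrt{1-\be^2}}4\big)^2}.
\]

\begin{theorem}\label{th3}
Let $n\geq2$ and $s\in(-1,1)$. There is $c=c(n,s)>0$ such that, for every $\Om$ satisfying \eqref{eq:mc}, every $\be\in[0,1]$ and every $u\in C_0^\infty(\Om\times\R)$,
\begin{align}\label{eq:HSM}
\int_0^\infty\!\!\int_\Om|\na u|^2t^s\,dxdt&\geq\frac{\be^2}4\int_0^\infty\!\!\int_\Om\frac{u^2}{d^2}t^s\,dxdt+k(s,\be)\int_\Om\frac{u(x,0)^2}{d^{1-s}}\,dx\notag\\
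&\quad+c\Big(\int_\Om|u(x,0)|^{\frac{2n}{n-1+s}}dx\Big)^{\frac{n-1+s}n}.
\end{align}
For each such $\Om$ the constant $k(s,\be)$ is optimal, even if the last term is dropped.
\end{theorem}

Filippas, Moschini and Tertikas \cite{FMT13} for $\be=0$, and Nguyen \cite[Theorems 1.3 and 1.4]{N16} for $\be\in[0,1]$, reach $s>0$ only for the half space. Under \eqref{eq:mc} they obtain the Hardy terms for $s\leq0$. They obtain the Sobolev term for $s<0$ on uniformly Lipschitz domains of finite inner radius, with $c$ depending on $\Om$. The case $s=\be=0$ was added in \cite{FMT15} under the same hypotheses. Optimality was known when $\pa\Om$ has a $C^1$ piece. Theorem \ref{th3} removes all these restrictions. Its consequence for the spectral fractional Laplacian is Corollary \ref{cor}. For other fractional Laplacians on convex sets, see \cite{BBZ,DF}.

We start from the ground state representation of \cite{FMT13,N16}. For $s>0$ the term containing $\Delta d$ changes sign, and the new step is to absorb its negative part by means of a transport equation. The same equation gives the following local inequality, which we need for the Sobolev term.

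\begin{theorem}\label{th4}
Let $n\geq2$, $2<p<\infty$ and $(n-2)p\leq2n$. There is $c=c(n,p)>0$ such that, for every $\Om$ satisfying \eqref{eq:mc} and every Lipschitz function $f$ with compact support in $\Om$,
\[
\int_\Om|\na f|^2dx\geq\frac14\int_\Om\frac{f^2}{d^2}dx+c\Big(\int_\Om|f|^pd^{\frac{(n-2)p}2-n}dx\Big)^{\frac2p}.
\]
\end{theorem}

Filippas, Maz'ya and Tertikas \cite{FMT07} proved such an inequality for $C^2$ domains of finite inner radius, with $c$ depending on $\Om$. Frank and Loss \cite{FL} obtained a constant independent of $\Om$ for convex domains and $p=2n/(n-2)$.

Section 2 contains the one dimensional lemmas and the transport equation. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorems \ref{th3} and \ref{th4} in Section 4.

\section{Preliminaries}
We begin with the function $K$.

\begin{lemma}\label{lemK}
Let $s\in(-1,1)$ and $2\leq\be<n_s$.
\begin{description}
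\item (i) The infimum \eqref{eq:K} is attained by a positive function which is smooth on $[0,L)$. Lipschitz functions give the same infimum.
\item (ii) $K$ is locally Lipschitz, $K\geq c(n,s)\lam>0$, and $\liminf_{L\to0}K(L)\geq4^{-1-a}\lam/(1+s)$.
\item (iii) If $s\leq0$, then $K$ is increasing on $(0,\pi)$.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $w=\sin^s(L-\vp)\sin^{n-1}\vp$. The equation $(wv')'=\lam wv$ has regular singular points at $0$ and $L$, with exponents $0,2-n$ and $0,1-s$. Take the solution analytic at $0$ with $v(0)>0$. It is positive and increasing, and $v$ and $wv'$ have finite limits at $L$. Normalize it by $v(L)=1$. Integration by parts gives $E_L(v+h)=E_L(v)+E_L(h)$ whenever $h(L)=0$, so $v$ is the minimizer. Truncating $v'$ gives Lipschitz approximations.

(ii) Put $c=\cos L$, $y=\sin(L-\vp)/\sin\vp$ and $R=1+2cy+y^2$. Then
\[
\sin\vp=\frac{\sin L}{\sqrt R},\qquad\cot\vp=\frac{y+c}{\sin L},\qquad\cot(L-\vp)=\frac{1+cy}{y\sin L},\qquad d\vp=-\frac{\sin L}R\,dy.
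\]
With $f(y)=R^{-a/2}v(\vp)$ and $g=af+yf'$ we obtain
\begin{equation}\label{eq:Ey}
E_L(v)=\int_0^\infty\Big(\frac{R^2v_y^2}{\sin^2L}+\lam v^2\Big)\frac{y^s\,dy}{R^{a+1}}=\int_0^\infty\Big(G-\frac{b^2f^2}R\Big)y^s\,dy=:I_c(f),
\end{equation}
where
\[
G=\frac{f'^2+2cf'g+g^2}{1-c^2}=\frac{v_\vp^2+a^2v^2}{R^{a+1}}.
\]
The class of admissible $f$, which satisfy $f(0)=1$, does not depend on $L$. We have $G\geq f'^2$ and
\[
G-\frac{b^2f^2}R\geq\frac\lam{1+a^2}\Big(G+\frac{f^2}R\Big).
\]
Hence $|\pa_cI_c(f)|\leq CI_c(f)$, locally uniformly in $c\in(-1,1)$, and $K$ is locally Lipschitz. Since $y^{-s}$ is integrable on $(0,1)$, we have $f(0)^2\leq C(s)\int_0^1(f'^2+f^2)y^sdy$, which gives the lower bound for $K$. If $L\to0$ and $E_L(v)$ stays bounded, the first integral in \eqref{eq:Ey} forces $v\to1$ uniformly for $y\in[0,1]$. On this interval $1\leq R\leq4$, and the last assertion follows.

(iii) Let $v$ be the minimizer and $p=v'/v\geq0$. Since $s\leq0$ and $\cot(L-\vp)\geq-\cot\vp$,
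\[
p'=\lam-p^2-\big((n-1)\cot\vp-s\cot(L-\vp)\big)p\leq\lam-2ap\cot\vp.
\]
Thus $(p\sin^{2a}\vp)'\leq\lam\sin^{2a}\vp$. For $\vp<\pi/2$ this gives
\[
p\sin^{2a}\vp\cos\vp\leq\lam\int_0^\vp\sin^{2a}\tau\cos\tau\,d\tau=\frac{\lam\sin^{2a+1}\vp}{2a+1}.
\]
So $p\cot\vp<\lam/(2a)$, which is also obvious for $\vp\geq\pi/2$. Consequently
\begin{equation}\label{eq:factors}
a+p\cot(L-\vp)\geq a-p\cot\vp>\frac{a^2+b^2}{2a}\geq b.
\end{equation}
From $f'/f=-(a(y+c)+p\sin L)/R$ we find
\[
\frac{g+cf'}{1-c^2}=\frac fR\,(a-p\cot\vp),\qquad\frac{f'+cg}{1-c^2}=-\frac{yf}R\,\big(a+p\cot(L-\vp)\big).
\]
For fixed $f$, the derivative $\pa_cG$ is twice the product of these two quantities. By \eqref{eq:factors},
\[
\pa_cI_c(f)=-2\int_0^\infty\Big[(a-p\cot\vp)\big(a+p\cot(L-\vp)\big)-b^2\Big]\frac{f^2y^{1+s}}{R^2}\,dy<0.
\]
Now $K(\arccos c')\leq I_{c'}(f)$, with equality at $c'=c$. Hence $K'>0$ wherever $K$ is differentiable, and (iii) follows.
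\end{proof}

For the rest of this section let $\be\in[0,1]$, and put
\[
\al=\frac{1-s}2,\qquad\nu=\frac{\sqrt{1-\be^2}}2,\qquad\kappa=\frac{1+\nu-\al}2>0.
\]
The profile used in \cite{FMT13,N16} can be written as
\begin{equation}\label{eq:om}
\om(y)=\frac{\Gamma(\kappa+\al)^2}{\Gamma(1+\nu)\Gamma(\al)}\,z^\kappa F(\kappa,\kappa,1+\nu,z),\qquad z=\frac1{1+y^2}.
\end{equation}
It is positive, and the hypergeometric equation becomes
\begin{equation}\label{eq:ode}
(1+y^2)\om''+\Big((s+2)y+\frac sy\Big)\om'+\frac{s(s+2)+\be^2}4\,\om=0.
\end{equation}
By \cite[Chapter 15]{AS}, the function $F=F(\kappa,\kappa,1+\nu,z)$ satisfies, as $z\to1$,
\[
F\to\frac{\Gamma(1+\nu)\Gamma(\al)}{\Gamma(\kappa+\al)^2},\qquad(1-z)^{1-\al}\frac{dF}{dz}\to\frac{\Gamma(1+\nu)\Gamma(1-\al)}{\Gamma(\kappa)^2}.
\]
Therefore $\om(0)=1$ and $\lim_{y\to0}y^s\om'(y)=-k(s,\be)$. We define
\[
W=y^s\om^2,\qquad\xi=-\frac s2-\frac{y\om'}\om,\qquad\eta=\frac y{\sqrt{1+y^2}},
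\]
so that $yW'=-2\xi W$. Note that $\xi(0)=-s/2$ is negative when $s>0$.

\begin{lemma}\label{lemxi}
For all $y>0$,
\[
y\xi'\leq\xi^2+(1-2\eta^2)\xi+\frac14\qquad\text{and}\qquad\xi\geq\eta-\frac12.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} is equivalent to
\[
y\xi'=\xi^2+(1-2\eta^2)\xi+\tfrac14-\al^2(1-\eta^2)-\nu^2\eta^2,
\]
which gives the first inequality. At a point where $\xi=\eta-\frac12$, it follows that
\[
y\xi'\leq2\eta^2(1-\eta)<\eta(1-\eta^2)=y\eta'.
\]
So if $\xi<\eta-\frac12$ at one point, the same holds at all later points. For $\nu>0$ this is impossible, because $\xi\to\frac12+\nu$ at infinity by \eqref{eq:om}. The case $\nu=0$ follows by continuity in $\nu$.
\end{proof}

Under \eqref{eq:mc}, $\mu=-\Delta d$ is a nonnegative Radon measure, and $\int f\,d\mu=\int\la\na d,\na f\ra dx$ for Lipschitz $f$ with compact support in $\Om$. The next lemma represents $\mu$ by a bounded function.

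\begin{lemma}\label{lemsigma}
If $\Om$ satisfies \eqref{eq:mc}, there is a measurable $\sigma:\Om\to[0,1]$ such that, for all such $f$,
\begin{equation}\label{eq:sigma}
\int_\Om f\,d\mu=\int_\Om\sigma\Big(\la\na d,\na f\ra+\frac83\,\frac fd\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
Exhaust $\Om$ by smooth open sets $\Om_j\Subset\Om$. Let $d_j$ be mollifications of $d$, at scales tending to zero so fast that $d_j>0$ and $\Delta d_j\leq0$ on $\overline{\Om_j}$. The operator
\[
P_j\psi=\frac1j\Delta\psi+\mathrm{div}(\psi\na d_j)-\frac8{3d_j}\psi
\]
has smooth coefficients, and its zero order coefficient is negative. So we can solve $P_j\psi_j=-8/(3d_j)$ in $\Om_j$ with $\psi_j=0$ on $\pa\Om_j$ (see \cite[Theorem 6.14]{GT}). Since $P_j1\leq P_j\psi_j\leq0$, the maximum principle gives $0\leq\psi_j\leq1$.

Along a subsequence, $\psi_j\to\psi$ weakly$^*$ in $L^\infty$, while $\na d_j\to\na d$ in $L^1_{\rm loc}$. Testing the equation with $f\in C_0^\infty(\Om)$ and passing to the limit, we get
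\[
\int_\Om\psi\la\na d,\na f\ra dx=\frac83\int_\Om(1-\psi)\frac fd\,dx.
\]
This is \eqref{eq:sigma} with $\sigma=1-\psi$. It extends to Lipschitz $f$ by mollification.
\end{proof}

\section{Proof of Theorem \ref{th1} and Theorem \ref{th2}}
Let $\mD$ be a convex cone or the exterior of one, and let $\Sigma=\mD\cap S^n$. Then
\begin{equation}\label{eq:sphere}
H(\mD)=\inf_v\frac{\int_\Sigma(|\na v|^2+\lam v^2)\,d_\mD^s\,d\mH^n}{\int_{\pa\Sigma}v^2\,d\mH^{n-1}}.
\end{equation}
Here $v$ ranges over the smooth functions on $S^n$ or, equivalently since $d_\mD^s$ is integrable, over the Lipschitz functions. Indeed, the inequality $\geq$ follows from polar coordinates and Hardy's inequality $\int_0^\infty u_\varrho^2\varrho^{n+s}d\varrho\geq a^2\int_0^\infty u^2\varrho^{n+s-2}d\varrho$. For the converse, take $u=|x|^{-a}\chi(\ep\ln|x|)v(x/|x|)$ with $\chi\in C_0^\infty(\R)$ and let $\ep\to0$.

\medskip
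\noindent{\bf Proof of Theorem \ref{th1}.} (i) Write the points of $S^n$ as $x=\cos\vp\,e+\sin\vp\,\vartheta$ with $\vartheta\in S^{n-1}\subset e^\perp$. The cone $\mC$ is the epigraph of a convex homogeneous function on $e^\perp$. Hence $\Sigma=\{\vp<L(\vartheta)\}$, where $L$ is Lipschitz and $\theta\leq L\leq\Theta$. Let $\zeta=\cos L\,e+\sin L\,\vartheta$, and let $\bn$ be the inner unit normal of $\mC$ at $\zeta$, which exists for almost every $\vartheta$. The area element of $\pa\mC$ over $e^\perp$ is $dx'/\la\bn,e\ra$. Putting $x'=\varrho\sin L\,\vartheta$, we see that on $\pa\Sigma$
\begin{equation}\label{eq:area}
d\mH^{n-1}=\frac{\sin^nL}{\la\bn,e\ra}\,d\vartheta.
\end{equation}

For $0<\vp<L$ we have $x=\tau e+\tau'\zeta$, with $\tau=\sin(L-\vp)/\sin L$ and $\tau'>0$. Recall that $d_\mC(x)$ is the minimum of $\la x,\mathbf m\ra$ over the inner unit normals $\mathbf m$ of the supporting hyperplanes. All of these satisfy $\la\mathbf m,e\ra\geq\sin\theta$ and $\la\mathbf m,\zeta\ra\geq0$. Hence $\tau\sin\theta\leq d_\mC(x)\leq\tau\la\bn,e\ra$. Using the lower bound if $s\geq0$ and the upper bound if $s<0$, we get
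\begin{equation}\label{eq:weight}
\la\bn,e\ra\,d_\mC(x)^s\geq\tau^s\sin^{1+s}\theta.
\end{equation}
By the definition of $K$,
\[
\int_0^L(v_\vp^2+\lam v^2)\,d_\mC^s\sin^{n-1}\vp\,d\vp\geq\sin^{1+s}\theta\,K(L)\,v(\zeta)^2\,\frac{\sin^nL}{\la\bn,e\ra}.
\]
We integrate in $\vartheta$ and use \eqref{eq:sphere} and \eqref{eq:area} to obtain the lower bound. For $\mC=\mC_\theta$ we have $L\equiv\theta$ and equality in \eqref{eq:weight}. Functions of $\vp$ alone then show that $H(\mC_\theta)=K(\theta)\sin^{1+s}\theta$.

(ii) Inequality \eqref{eq:sharp} follows from (i) and Lemma \ref{lemK}(iii). For the optimality we may assume $\theta<\pi/2$. The following construction is valid for all $s$. Let $Z$ be a finite $\ep$-dense subset of $S^{n-1}$, and let
\[
\mathcal P=\{x:\la x,\sin\theta\,e-\cos\theta\,z\ra>0\text{ for all }z\in Z\}\supset\mC_\theta.
\]
For this cone $\la\bn,e\ra=\sin\theta$, so \eqref{eq:weight} is an equality. Also $\cot L(\vartheta)=\cot\theta\cos\mathrm{dist}(\vartheta,Z)$, with the spherical distance. Thus, for small $\ep$ and almost every $\vartheta$,
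\begin{equation}\label{eq:L}
0<L-\theta\leq C\ep^2,\qquad|\na L|^2\leq C(L-\theta).
\end{equation}

Let $v$ be the minimizer for $K(\theta)$. Fix $0<\delta<\theta/4$ and a smooth nondecreasing function $\chi$, equal to $0$ for $\vp\leq\theta-2\delta$ and to $1$ for $\vp\geq\theta-\delta$. For $L$ near $\theta$, the map $\tilde\vp=\vp-(L-\theta)\chi(\vp)$ is a diffeomorphism of $[0,L]$ onto $[0,\theta]$, and it is a translation near each endpoint. Put $v_L(\vp)=v(\tilde\vp)$ and $J(L)=E_L(v_L)$. Then $J$ is $C^1$ near $\theta$, $J\geq K$, and $J(\theta)=K(\theta)$.

We test \eqref{eq:sphere} with $V(\vp,\vartheta)=v_{L(\vartheta)}(\vp)$; this is justified by approximating $v$ by Lipschitz functions. We have $V=1$ on $\pa\Sigma$ and $\na_\vartheta V=-\chi(\vp)v'(\tilde\vp)\na L$. When $\ep$ is small in terms of $\delta$, both $d\tilde\vp/d\vp$ and $(L-\vp)/(\theta-\tilde\vp)$ lie in $[\frac12,2]$. By \eqref{eq:L} we obtain
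\begin{equation}\label{eq:poly}
\frac{H(\mathcal P)}{\sin^{1+s}\theta}\leq\frac{\int_{S^{n-1}}\big[J(L)+Cm(\delta)(L-\theta)\big]\sin^nL\,d\vartheta}{\int_{S^{n-1}}\sin^nL\,d\vartheta},
\end{equation}
where $C$ is independent of $\delta$ and $\ep$, and
\[
m(\delta)=\int_{\theta-2\delta}^\theta v'^2\sin^s(\theta-\vp)\,d\vp\to0\quad\text{as }\delta\to0.
\]
As $\ep\to0$, the right hand side of \eqref{eq:poly} tends to $K(\theta)$. This proves (ii).

(iii) As $s\to1$, $K(\pi/2)=H(n,s,\be)$ tends to $0$ by \eqref{eq:H}, while $\lam$ has a positive limit. By Lemma \ref{lemK}(ii), for $s$ near $1$ there is therefore a point $\theta\in(0,\pi/2)$ at which $K'(\theta)$ exists and is negative. Since $J$ touches $K$ from above at $\theta$, we have $J'(\theta)=K'(\theta)$ for every $\delta$. Choose $\delta$ with $Cm(\delta)<-K'(\theta)$, and then $\ep$ small. The bracket in \eqref{eq:poly} is then less than $K(\theta)$ almost everywhere, so $H(\mathcal P)<H(\mC_\theta)$. \qed

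\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} Write $r=\sin\theta$. Then $\theta<\pi/2$, and $\mC\supset\mC_\theta$ for a suitable $e$. The bound $H(\mC)\geq c\lam r^{1+s}$ follows from Theorem \ref{th1}(i) and Lemma \ref{lemK}(ii). For the other bounds we use $K(\pi/2)=H(n,s,\be)$ in the form
\begin{equation}\label{eq:half}
H(n,s,\be)=\min_{w(0)=1}\int_0^{\pi/2}(w'^2+\lam w^2)\sin^s\rho\cos^{n-1}\rho\,d\rho.
\end{equation}
Let $\Sigma=\mC\cap S^n$. On the sphere, the gradient of $\arcsin d_\mC$ has length one almost everywhere in $\{0<d_\mC<1\}$.

Let $x\in\Sigma$ and $d_\mC(x)=\sin\rho$. Then $x=\cos\rho\,\zeta+\sin\rho\,\bn$, where $\zeta\in\pa\Sigma$ and $\bn$ is the inner normal at $\zeta$. The closed convex set $\{x'\in\mC:d_\mC(x')\geq\sin\rho\}$ lies in $\{\la\cdot,\bn\ra\geq\sin\rho\}$, so the nearest point projection onto it sends $\cos\rho\,\zeta$ to $x$. This projection is $1$-Lipschitz, whence
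\[
\mH^{n-1}(\Sigma\cap\{d_\mC=\sin\rho\})\leq\cos^{n-1}\rho\;\mH^{n-1}(\pa\Sigma).
\]
Taking $v=w(\arcsin d_\mC)$ in \eqref{eq:sphere}, with $w(0)=1$, and using the coarea formula, we get
\[
H(\mC)\leq\int_0^\theta(w'^2+\lam w^2)\sin^s\rho\cos^{n-1}\rho\,d\rho.
\]
The choice $w=1$ gives $H(\mC)\leq\lam r^{1+s}/(1+s)$. Lipschitz approximations of the positive minimizer in \eqref{eq:half} give $H(\mC)<H(n,s,\be)$, because $\theta<\pi/2$.

For the exterior, consider the arcs $x_\zeta(\rho)=\cos\rho\,\zeta-\sin\rho\,\bn(\zeta)$, $0<\rho<\pi/2$, which are defined for almost every $\zeta\in\pa\Sigma$. The projection onto $\overline\mC$ is $1$-Lipschitz and sends $x_\zeta(\rho)$ to $\cos\rho\,\zeta$. Hence $d_\mC(x_\zeta(\rho))=\sin\rho$ and, for continuous $h\geq0$,
\[
\int_{(S^n\setminus\overline\mC)\cap\{d_\mC=\sin\rho\}}h\,d\mH^{n-1}\geq\cos^{n-1}\rho\int_{\pa\Sigma}h(x_\zeta(\rho))\,d\mH^{n-1}(\zeta).
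\]
Take $h=|\na v|^2+\lam v^2$ with $v$ smooth, multiply by $\sin^s\rho$, integrate in $\rho$, and apply \eqref{eq:half} on each arc. By \eqref{eq:sphere}, $H(\R^{n+1}\setminus\overline\mC)\geq H(n,s,\be)$. \qed

\section{Proof of Theorem \ref{th3} and Theorem \ref{th4}}
In this section $\Om$ satisfies \eqref{eq:mc} and $\be\in[0,1]$. We fix a Whitney decomposition of $\Om$ into cubes $Q_j$ with disjoint interiors and sides $\ell_j$, such that $\sqrt n\,\ell_j\leq d\leq5\sqrt n\,\ell_j$ on $Q_j$ (see \cite[Chapter VI]{St}).

\medskip
\noindent{\bf Proof of Theorem \ref{th4}.} For a Lipschitz function $g$ with compact support in $\Om$, let
\[
\mE(g)=\int_\Om d\,|\na g|^2dx+\int_\Om g^2d\mu,\qquad N_p=\Big(\int_\Om|g|^pd^{\frac{(n-1)p}2-n}dx\Big)^{\frac1p}.
\]
If $f=\sqrt d\,g$, then $\int(|\na f|^2-f^2/(4d^2))dx=\int d|\na g|^2dx+\frac12\int g^2d\mu$. So it suffices to prove
\begin{equation}\label{eq:local}
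N_p\leq C(n,p)\,\mE(g)^{1/2}.
\end{equation}

Applying \eqref{eq:sigma} to $g^2$ gives $\int g^2d\mu\geq\frac53\int\sigma g^2d^{-1}dx-\int d|\na g|^2dx$. Hence $\int\sigma g^2d^{-1}dx\leq\mE(g)$. Now put $r=1+p/2\in(2,p)$ and $m=(n-1)(r-2)/2>0$. Then $N_r^r=\int|g|^rd^{m-1}dx$ and $N_p^p=\int|g|^{2r-2}d^{2m-1}dx$. We apply \eqref{eq:sigma} to $d^m|g|^r$, writing its left hand side as $\int\la\na d,\na(d^m|g|^r)\ra dx$. With the Cauchy--Schwarz inequality this yields
\begin{equation}\label{eq:Nr}
mN_r^r\leq\Big(m+\frac83\Big)\int_\Om\sigma|g|^rd^{m-1}dx+r\int_\Om d^m|g|^{r-1}|\na g|\,dx\leq C\mE(g)^{1/2}N_p^{r-1}.
\end{equation}
On each cube, the Sobolev and H\"older inequalities give, after scaling,
\[
\Big(\int_{Q_j}|g|^pd^{2m-1}dx\Big)^{\frac1p}\leq C\Big(\int_{Q_j}d\,|\na g|^2dx\Big)^{\frac12}+C\Big(\int_{Q_j}|g|^rd^{m-1}dx\Big)^{\frac1r}.
\]
We take the $\ell^p$ norm in $j$. Since $2<r<p$, \eqref{eq:Nr} gives
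\[
N_p\leq C\mE(g)^{1/2}+CN_r\leq C\mE(g)^{1/2}+C\mE(g)^{\frac1{2r}}N_p^{1-\frac1r}.
\]
As $N_p$ is finite, Young's inequality proves \eqref{eq:local}. \qed

\medskip
We turn to Theorem \ref{th3}. Denote
\[
D[u]=\int_0^\infty\!\!\int_\Om\Big(|\na u|^2-\frac{\be^2}4\frac{u^2}{d^2}\Big)t^sdxdt-k(s,\be)\int_\Om\frac{u(x,0)^2}{d^{1-s}}dx.
\]
By \eqref{eq:ode}, the function $\Phi(r,t)=r^{-s/2}\om(t/r)$ satisfies
\[
\Phi_{rr}+\Phi_{tt}+\frac st\Phi_t+\frac{\be^2}{4r^2}\Phi=0,\qquad\frac{\Phi_r}\Phi=\frac{\xi(t/r)}r,\qquad\lim_{t\to0}t^s\frac{\Phi_t}\Phi=-\frac{k(s,\be)}{r^{1-s}}.
\]
Write $u=\phi v$ with $\phi(x,t)=\Phi(d(x),t)$. Then $v$ is continuous with compact support in $\Om\times[0,\infty)$, and $|\na v|\leq C(1+t^{-s})$. We expand $\phi^2|\na v|^2=|\na u-u\na\phi/\phi|^2$, multiply by $t^s$, and integrate the mixed term by parts. After the substitution $t=yd(x)$ we get
\begin{equation}\label{eq:gs}
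D[u]=\int_0^\infty W(y)\big(A(y)+\xi(y)B(y)\big)dy,
\end{equation}
where
\[
A(y)=\int_\Om d(x)\,|(\na v)(x,yd(x))|^2dx,\qquad B(y)=\int_\Om v(x,yd(x))^2d\mu(x).
\]
Here $\na v$ is the full gradient in $(x,t)$. The following estimate is the main step.

\begin{proposition}\label{key}
For all $s\in(-1,1)$, $\be\in[0,1]$ and $u\in C_0^\infty(\Om\times\R)$,
\[
D[u]\geq\frac1{101}\int_0^\infty WA\,dy+\frac13\int_2^\infty WB\,dy.
\]
\end{proposition}

\begin{proof}
Let $I=\{y>0:\xi(y)<\frac13\}$. By Lemma \ref{lemxi}, on $I$ we have $\eta<\frac56$, $y<2$ and $\xi^2+y^2/9<1$. In view of \eqref{eq:gs}, it suffices to prove
\begin{equation}\label{eq:goal}
\int_IW\xi B\,dy\geq-\frac{100}{101}\int_IWA\,dy.
\end{equation}
Below, $v$ and its derivatives are evaluated at $(x,yd(x))$. Let $S(y)=\int_\Om\sigma v^2d^{-1}dx$. Then $S'=2\int_\Om\sigma vv_t\,dx$, and Lemma \ref{lemsigma} gives
\[
B=\frac83S+2\int_\Om\sigma v\big(\la\na d,\na_xv\ra+yv_t\big)dx.
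\]
Put $\gamma=y(\frac13-\xi)_+$. Since $\sigma^2\leq\sigma$, on $I$ we have
\begin{align*}
\xi B+\gamma S'&=\frac83\xi S+2\int_\Om\sigma v\Big(\xi\la\na d,\na_xv\ra+\frac y3v_t\Big)dx\\
&\geq\frac83\xi S-\frac{100}{101}A-\frac{101}{100}\Big(\xi^2+\frac{y^2}9\Big)S.
\end{align*}
The function $W\gamma$ is locally Lipschitz on $(0,\infty)$ and vanishes outside $I$. Near $0$ it is $O(y^{1+s})$ and its derivative is $O(y^s)$, while $S$ is bounded. Hence $\int_IW\gamma S'dy=-\int_I(W\gamma)'S\,dy$, and
\begin{equation}\label{eq:M}
\int_IW\xi B\,dy\geq-\frac{100}{101}\int_IWA\,dy+\int_I\Big[M-\frac1{100}\Big(\xi^2+\frac{y^2}9\Big)\Big]WS\,dy,
\end{equation}
where
\[
M=\frac83\xi+\frac{(W\gamma)'}W-\xi^2-\frac{y^2}9.
\]
On $I$ we have $(W\gamma)'/W=(\frac13-\xi)(1-2\xi)-y\xi'$. The two inequalities of Lemma \ref{lemxi} give in turn
\[
M\geq\frac1{12}+2\eta^2\xi-\frac{y^2}9\geq\frac1{12}+2\eta^3-\eta^2-\frac{\eta^2}{9(1-\eta^2)}.
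\]
For $0\leq\eta\leq\frac56$ we have $(1-\eta^2)^{-1}\leq1+3\eta$. Therefore
\[
M\geq\frac1{12}+\frac53\eta^3-\frac{10}9\eta^2\geq\frac1{12}-\frac{160}{2187}>\frac1{100},
\]
the cubic being smallest at $\eta=\frac49$. So the bracket in \eqref{eq:M} is positive, and \eqref{eq:goal} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.} Let $q=2n/(n-1+s)$. In the proof of \eqref{eq:HSM}, constants depend only on $n$ and $s$. By \eqref{eq:om}, $W\geq cy^s$ on $(0,3]$, uniformly in $\be$. Define
\[
g(x)=\int_2^3v(x,yd(x))\,dy,\qquad e_j=\int_{Q_j}\int_0^{3d(x)}\Big(\frac td\Big)^s|\na v|^2\,dtdx.
\]
The function $g$ is Lipschitz with compact support, and $\mE(g)\leq\int_2^3(10A+B)\,dy$. So Proposition \ref{key} gives
\begin{equation}\label{eq:control}
\mE(g)+\sum_je_j\leq CD[u].
\end{equation}

We use the weighted trace Sobolev inequality $\|w(\cdot,0)\|_{L^q(\R^n)}^2\leq C\int_{\R^{n+1}_+}|\na w|^2t^sdxdt$ (see \cite{CS} and \cite[Section 1]{N16}). By reflection across the faces of a cube, a cutoff and scaling, it implies
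\[
\Big(\int_{Q_j}|v(x,0)|^qdx\Big)^{\frac2q}\leq C\int_{Q_j}\int_0^{\ell_j}\big(|\na v|^2+\ell_j^{-2}v^2\big)t^s\,dtdx.
\]
Since $s<1$, the Cauchy--Schwarz inequality gives, for $0\leq t\leq3d(x)$,
\[
|v(x,t)-g(x)|^2\leq Cd(x)\int_0^{3d(x)}\Big(\frac\tau d\Big)^sv_t(x,\tau)^2\,d\tau.
\]
Also $u(x,0)=d^{-s/2}v(x,0)$, and $d$ is comparable to $\ell_j$ on $Q_j$. Combining these facts and then using H\"older's inequality, we obtain
\[
\Big(\int_{Q_j}|u(x,0)|^qdx\Big)^{\frac2q}\leq Ce_j+C\int_{Q_j}\frac{g^2}d\,dx\leq Ce_j+C\Big(\int_{Q_j}|g|^qd^{\frac{(n-1)q}2-n}dx\Big)^{\frac2q}.
\]
We raise this to the power $q/2>1$ and sum in $j$. As $(n-2)q<2n$, we may apply \eqref{eq:local} with $p=q$. Together with \eqref{eq:control} this gives $\|u(\cdot,0)\|_{L^q}^2\leq CD[u]$, which is \eqref{eq:HSM}.

It remains to prove the optimality of $k(s,\be)$. First let $\Om=\R^n_+$, so that $\mu=0$. Take $u=\phi v$ with $v=h(x)\chi(t/x_n)$, where $h\in C_0^\infty(\R^n_+)$, $\chi\in C_0^\infty(\R)$ and $\chi=1$ on $[0,1]$. This $u$ is the limit in energy of the admissible functions $u(x,t+\ep)$, and \eqref{eq:gs} holds for it. Thus
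\[
\frac{D[u]}{\int u(x,0)^2x_n^{s-1}dx}\leq2\int_1^\infty W(1+y^2)\chi'^2dy+2\,\frac{\int x_n|\na h|^2dx}{\int x_n^{-1}h^2dx}\int_0^\infty W\chi^2dy.
\]
By \eqref{eq:om}, $W(y)(1+y^2)\leq Cy$ for $y\geq1$, so a logarithmic cutoff $\chi$ makes the first term arbitrarily small. The second term is then made small by the choice of $h$, since $1/4$ is the best Hardy constant of the half space. Hence $k(s,\be)$ is optimal for $\R^n_+$.

For general $\Om$, choose coordinates such that $0\in\pa\Om$ and $B(x_0,R)\subset\Om$, where $x_0=(0,\ldots,0,R)$. The balls $B(x_0/\ep,R/\ep)$ exhaust $\R^n_+$ as $\ep\to0$. On them the functions $d_\ep(x)=d(\ep x)/\ep$ are $1$-Lipschitz and superharmonic, and
\[
R/\ep-|x-x_0/\ep|\leq d_\ep(x)\leq|x|.
\]
Every locally uniform limit of $d_\ep$ is superharmonic, is at least $x_n$, and equals $x_n$ on the positive $x_n$-axis. By the strong minimum principle it is $x_n$. So $d_\ep\to x_n$ locally uniformly in $\R^n_+$. Testing with $u(x/\ep,t/\ep)$, where $u\in C_0^\infty(\R^n_+\times\R)$, we see that any constant admissible in place of $k(s,\be)$ for $\Om$ is admissible for $\R^n_+$. This completes the proof. \qed

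\medskip
We finish with the application. Let $L_\be\geq0$ be the Friedrichs extension of $-\Delta-\be^2/(4d^2)$ on $C_0^\infty(\Om)$. In particular, $L_0^\al$ is the spectral fractional Laplacian of $\Om$.

\begin{corollary}\label{cor}
Let $n\geq2$, $0<\al<1$, $\be\in[0,1]$ and $\nu=\frac12\sqrt{1-\be^2}$, and let $\Om$ satisfy \eqref{eq:mc}. Then, for all $f\in C_0^\infty(\Om)$,
\[
\la L_\be^\al f,f\ra\geq2^{2\al}\,\frac{\Gamma(\frac{1+\nu+\al}2)^2}{\Gamma(\frac{1+\nu-\al}2)^2}\int_\Om\frac{f^2}{d^{2\al}}dx+c\Big(\int_\Om|f|^{\frac{2n}{n-2\al}}dx\Big)^{\frac{n-2\al}n},
\]
where $c=c(n,\al)>0$. The first constant is optimal for every such $\Om$.
\end{corollary}

\begin{proof}
Let $s=1-2\al$ and $T(t)=2^{1-\al}t^\al K_\al(t)/\Gamma(\al)$, where $K_\al$ is the modified Bessel function. By the spectral theorem (see \cite{ST}), $u(t)=T(tL_\be^{1/2})f$ minimizes
\[
\int_0^\infty\big(\|u'(t)\|_{L^2}^2+\|L_\be^{1/2}u(t)\|_{L^2}^2\big)t^sdt
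\]
under the condition $u(0)=f$, and the minimum is $2^{1-2\al}\Gamma(1-\al)\la L_\be^\al f,f\ra/\Gamma(\al)$.

Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. The curves $\chi(\ep t)u(\max\{t,\ep\})$ are Lipschitz with values in the form domain. They converge to $u$ in energy, since $s<1$ and $\|u(t)\|_{L^2}\leq\|f\|_{L^2}$. Each of them is in turn a limit of finite sums $\sum h_i(t)f_i(x)$, with $h_i\in C_0^\infty(\R)$ and $f_i\in C_0^\infty(\Om)$. In both steps the values at $t=0$ converge in $L^2$. Theorem \ref{th3} and Fatou's lemma now give the inequality. By the minimizing property of $u$, a larger Hardy constant would contradict the optimality of $k(s,\be)$.
\end{proof}

\end{document}
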